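\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Decay of obstruction-flat ALE metrics]{A short proof of optimal decay \\[2pt] for obstruction-flat ALE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Ache and Viaclovsky that a scalar-flat, $\Omega^{(k)}$-flat metric which is asymptotically locally Euclidean (ALE) of order $0$ is ALE of order $n-2k$. The proof also covers their more general elliptic systems, in every dimension $n\ge3$ and for every $1\le k<n/2$. The curvature is estimated first, by a rescaling argument and an elementary Liouville theorem. The coordinates are then obtained by integrating a radially parallel coframe.
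\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the spaces under consideration. Let $g_0$ be the Euclidean metric on $\R^n$, $n\ge3$, and let $r=|x|$. A tensor is identified with the array of its Cartesian components. We write $T=O_\infty(r^a)$ if $\partial^jT=O(r^{a-j})$ as $r\to\infty$ for every $j\ge0$, and define $o_\infty(r^a)$ in the same way.

\begin{definition}\label{ale}
Let $(M^n,g)$ be complete with finitely many ends. It is \emph{ALE of order $\tau>0$} if each end can be identified with a quotient $E/\Gamma$, where $E=\{r\ge r_0\}\subset\R^n$ and the finite group $\Gamma\subset SO(n)$ acts freely on $E$, so that the lifted metric satisfies
\begin{align*}
g-g_0=O_\infty(r^{-\tau}).
\end{align*}
It is \emph{ALE of order $0$} if the same holds with $g-g_0=o_\infty(1)$.
\end{definition}

When $g$ solves a geometric elliptic equation, order $0$ often improves to a definite positive order. For Ricci-flat metrics, Bando--Kasue--Nakajima obtained order $n-1$ by means of improved Kato inequalities \cite{BKN}. Cheeger--Tian obtained order $n$ by fixing a gauge and studying the linearized equation for the metric \cite{CT}; see also \cite{KS}.

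Both methods have been applied to scalar-flat metrics. Using Kato inequalities, Tian--Viaclovsky reached every order below $2$ for four-dimensional metrics which are anti-self-dual or have harmonic curvature \cite{TV}. S.-Y.~S.~Chen reached order $n-2$ for these classes, and for K\"ahler metrics and metrics with harmonic curvature in higher dimensions \cite{Chen}. Streets adapted the Cheeger--Tian method to Bach-flat metrics \cite{St}, and Ache--Viaclovsky extended it to the higher order systems below \cite{AV}. The leading term of the metric at infinity has more recently been studied in \cite{WY,You}. The purpose of this paper is to give a simpler proof of the theorem of \cite{AV}.

\subsection{The obstruction tensors}
Let $A*B$ denote a linear combination, with constant coefficients, of metric contractions of $A\otimes B$. For $p\ge1$, the symbol $Q_p$ stands for any tensor of the form
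\begin{align*}
Q_p=\sum_{j=2}^{p+1}\ \sum_{a_1+\dots+a_j=2(p+1)-2j}\nabla^{a_1}Rm*\dots*\nabla^{a_j}Rm .
\end{align*}
For $n$ even, let $\Omega^{(k)}$, $1\le k\le\frac n2-2$, be Graham's extended obstruction tensors \cite{Gr}, and let $\Omega^{(n/2-1)}$ be the Fefferman--Graham obstruction tensor \cite{FG}. We need only their leading term \cite{Gr,GH}:
\begin{align}\label{omega}
\Omega^{(k)}=c_{n,k}\,\Delta^{k-1}B+Q_k,\qquad c_{n,k}\ne0 .
\end{align}
Here $\Delta=\nabla^i\nabla_i$, and $B_{ij}=\Delta A_{ij}-\nabla^l\nabla_iA_{lj}+A^{lp}W_{iljp}$ is the Bach tensor, formed from the Schouten tensor $A$ and the Weyl tensor $W$.

\begin{theorem}[{Ache--Viaclovsky \cite[Theorem 1.2]{AV}}]\label{main}
Let $n$ be even and $1\le k\le\frac n2-1$. If $(M^n,g)$ is scalar-flat, $\Omega^{(k)}$-flat and ALE of order $0$, then in suitable coordinates at infinity it is ALE of order $n-2k$.
\end{theorem}

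For a scalar-flat metric, $A=Ric/(n-2)$ is divergence-free. Commuting derivatives then gives $(n-2)B=\Delta Ric+Q_1$. By \eqref{omega}, Theorem \ref{main} is therefore a special case of the next statement.

\begin{theorem}\label{general}
Let $n\ge3$ and let $k$ be an integer with $1\le k<n/2$. If $(M^n,g)$ is scalar-flat, ALE of order $0$, and solves a system of the form
\begin{align}\label{system}
\Delta^kRic=Q_k,
\end{align}
then in suitable coordinates at infinity it is ALE of order $n-2k$.
\end{theorem}

This is \cite[Theorem 1.4]{AV}, together with the additional case $n=2k+1\ge5$. The singularity removal theorems of \cite{AV} are separate results and are not discussed here.

\subsection{Method of proof}
In \cite{AV} the unknown is $h=g-g_0$. The hypothesis $h=o(1)$ places it exactly at an indicial root, since constant tensors solve the linearized equation. Passing this root takes a modified divergence gauge, separation of variables, the exclusion of degenerate solutions, and a three annulus lemma based on Tur\'an's lemma. A second gauge and an iteration in weighted spaces then give the optimal order.

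We need none of these steps, because our unknown is $Rm$. Throughout the paper we set
\begin{align*}
m=n-2k+2,\qquad\text{so that}\quad 3\le m\le n .
\end{align*}
The hypothesis gives $Rm=o(r^{-2})$, and the goal is $Rm=O(r^{-m})$. In Section \ref{lin} we show that, once the Bianchi identity is included, the linearized equations for the curvature have no nonzero solutions with decay rates in $[1,m)$. A single rescaling argument then gives $Rm=O_\infty(r^{-b})$ for all $b<m$, in the original coordinates (Section \ref{nonlin}). In Section \ref{coord} we convert curvature decay into metric decay with no loss. In the resulting coordinates, the Euclidean Green's function gives the endpoint $b=m$ (Section \ref{opt}).

\subsection{Sources of the ideas}
Estimating the curvature before choosing coordinates is the strategy of \cite{BKN,TV,Chen}. Our Liouville theorem replaces the Kato-type inequalities used there, and this is what makes higher order systems accessible. The linear algebra in Lemma \ref{tt} is a version of that in \cite[Proposition 2.2]{AV}, and the case $k=1$ of the lemma goes back to \cite{CT}. Rescaling at the maximum of a weighted norm is a standard device, see for example \cite{PR}, and Carron used point selection to simplify $\epsilon$-regularity for critical metrics \cite{Ca}. Proposition \ref{chart} is a variant of the coordinate theorem of \cite{BKN} (see also \cite[Appendix A]{CL}). We prove it directly, using the radial gauge familiar from Yang--Mills theory \cite{Uh}. Lemma \ref{green} is the classical multipole expansion.

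None of these results is assumed below. Besides \eqref{omega} and basic Riemannian geometry, we use only interior elliptic estimates, Hodge theory on the round sphere, and elementary distribution theory.

\section{The linearized curvature equations}\label{lin}

In this section, traces and divergences are Euclidean, and repeated indices are summed. From now on $\Delta_0$ is the Euclidean Laplacian, and $\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin. Recall that a tempered distribution annihilated by a power of $\Delta_0$ is a polynomial, since its Fourier transform is supported at the origin.

\begin{lemma}\label{tt}
Let $1\le k<n/2$ and $1\le b<m=n-2k+2$. Suppose that a smooth symmetric $2$-tensor $S$ on $\R^n\setminus\{0\}$ satisfies
\begin{align*}
\Delta_0^kS=0,\qquad \dv S=0,\qquad \tr S=0,\qquad |S|\le C\max(r^{-1},r^{-b}).
\end{align*}
Then $S=0$.
\end{lemma}

\begin{proof}
Since $b<n$, the tensor $S$ is locally integrable and defines a tempered distribution on $\R^n$. The distributions $\Delta_0^kS$ and $\dv S$ are supported at the origin, so
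\begin{align*}
\Delta_0^kS=P(\partial)\delta_0,\qquad \dv S=q(\partial)\delta_0 .
\end{align*}
Here $\delta_0$ is the Dirac mass, $P$ is a polynomial with values in trace-free symmetric matrices, and $q$ is a vector-valued polynomial. The coefficient of $\xi^\alpha$ in $P(\xi)$ is a fixed multiple of
\begin{align*}
\int S\,\Delta_0^k\big(x^\alpha\chi(x/\epsilon)\big)\,dx=O(\epsilon^{|\alpha|-2k+n-b})=O(\epsilon^{|\alpha|-2+m-b}).
\end{align*}
Letting $\epsilon\to0$ shows that it vanishes for $|\alpha|\ge2$. Thus $P_{ij}(\xi)=a_{ij}+p_{ijl}\xi_l$.

Because $\dv$ commutes with $\Delta_0^k$, we have $P_{ij}(\xi)\xi_j=|\xi|^{2k}q_i(\xi)$. The left side has degree at most $2$, so both sides equal $c_i|\xi|^2$ for some constants $c_i$. Hence $a_{ij}=0$ and $p_{ijl}+p_{ilj}=2c_i\delta_{jl}$. Since $p$ is symmetric in its first two indices,
\begin{align*}
2p_{ijl}&=(p_{ijl}+p_{ilj})+(p_{jil}+p_{jli})-(p_{lij}+p_{lji})\\
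&=2(c_i\delta_{jl}+c_j\delta_{il}-c_l\delta_{ij}).
\end{align*}
Taking the trace in $i,j$ gives $(2-n)c_l=0$, so $P=0$. Therefore $S$ is a polynomial, and it tends to zero at infinity.
\end{proof}

Applying the lemma twice controls the full curvature tensor.

\begin{proposition}\label{liouville}
Let $K$ be a smooth field of algebraic curvature tensors on $\R^n\setminus\{0\}$, with Ricci contraction $S_{jp}=K_{ijip}$. Suppose that
\begin{align}\label{flat}
\partial_aK_{ijlp}+\partial_lK_{ijpa}+\partial_pK_{ijal}=0,\qquad \tr S=0,\qquad \Delta_0^kS=0 .
\end{align}
If $|K|\le\max(r^{-1},r^{-b})$ for some $1\le b<m$, then $K=0$.
\end{proposition}

\begin{proof}
The contractions of the Bianchi identity in \eqref{flat} are
\begin{align*}
\partial_iK_{ijlp}=\partial_lS_{jp}-\partial_pS_{jl},\qquad 2\dv S=d\tr S=0 .
\end{align*}
Lemma \ref{tt} gives $S=0$, so $K$ is divergence-free in each index. Applying $\partial_a$ to the Bianchi identity now gives $\Delta_0K=0$. For any constant vector $v$, the symmetric tensor $T_{il}=K_{ijlp}v^jv^p$ is thus harmonic, divergence-free and trace-free. Since $b<n$, Lemma \ref{tt} with $k=1$ gives $T=0$. So all sectional curvatures of $K$ vanish, and $K=0$.
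\end{proof}

\section{Curvature decay for the nonlinear system}\label{nonlin}

We work on one end at a time. In this section $g$ is a scalar-flat solution of \eqref{system} on $E=\{r\ge r_0\}$ with $g-g_0=o_\infty(1)$. In particular $Rm=o_\infty(r^{-2})$. Norms are Euclidean.

\begin{lemma}\label{elliptic}
The components of $Rm$ solve a linear system
\begin{align}\label{linear}
\Delta_0^{k+1}Rm=\sum_{j=0}^{2k+2}r^{j-2k-2}\,a_j\cdot\partial^jRm
\end{align}
with $a_j=o_\infty(1)$. If $g-g_0=O_\infty(r^{-\tau})$ for some $\tau>0$, then $a_j=O_\infty(r^{-\tau})$. Moreover, for every $j$ and all large $|x|$,
\begin{align}\label{interior}
|x|^j\,|\partial^jRm(x)|\le C_j\sup_{B(x,|x|/2)}|Rm| .
\end{align}
\end{lemma}

\begin{proof}
For any metric, the second Bianchi identity expresses $\Delta Rm$ as a linear combination of index permutations of $\nabla^2Ric$, plus a term $Q_1$. Apply $\Delta^k$ to this identity. Commuting derivatives gives $\Delta^k\nabla^2Ric=\nabla^2\Delta^kRic+Q_{k+1}$, so \eqref{system} implies
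\begin{align*}
\Delta^{k+1}Rm=Q_{k+1}.
\end{align*}
In each term on the right, regard all factors but the last as coefficients. Then write out the covariant derivatives on both sides in coordinates. The result is \eqref{linear}, where each $a_j$ is a polynomial without constant term in the quantities
\begin{align*}
r^i\partial^i(g-g_0),\qquad r^i\partial^i(g^{-1}-g_0^{-1}),\qquad i\ge0 .
\end{align*}
This gives the bounds on $a_j$.

Now rescale $B(x,|x|/2)$ to the unit ball. As $|x|\to\infty$, the coefficients of \eqref{linear} converge smoothly to those of $\Delta_0^{k+1}$. A solution $u$ of a uniformly elliptic linear system on the unit ball satisfies $|\partial^ju(0)|\le C_j\sup|u|$, with $C_j$ controlled by the ellipticity and by bounds on the coefficients and their derivatives \cite{DN}. This is \eqref{interior}.
\end{proof}

\begin{proposition}\label{decay}
For every $2<b<m$ we have $Rm=O_\infty(r^{-b})$.
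\end{proposition}

\begin{proof}
By \eqref{interior}, it is enough to show that $r^b|Rm|$ is bounded. Suppose it is not. For $s=1,2,\dots$, put
\begin{align*}
w_s(r)=\min(r^b,sr).
\end{align*}
Since $Rm=o(r^{-2})$, the function $w_s|Rm|$ attains its maximum over $E$ at some point $x_s$. As $w_s$ increases to $r^b$, these maxima tend to infinity, and hence $\lambda_s=|x_s|\to\infty$. Define, componentwise,
\begin{align*}
K_s(x)=\frac{Rm(\lambda_sx)}{|Rm(x_s)|},\qquad g_s(x)=g(\lambda_sx),\qquad |x|\ge r_0/\lambda_s .
\end{align*}
Then $|K_s|=1$ at a point of the unit sphere, and by the choice of $x_s$,
\begin{align*}
|K_s|\le\frac{w_s(\lambda_s)}{w_s(\lambda_sr)}\le\max(r^{-1},r^{-b}).
\end{align*}
By \eqref{interior}, a subsequence of $K_s$ converges in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$ to some $K\ne0$ obeying the same bound. Also $g_s\to g_0$ in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$.

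The curvature tensor of $g_s$ is $\epsilon_sK_s$, where $\epsilon_s=\lambda_s^2|Rm(x_s)|\to0$. It satisfies the second Bianchi identity. By scale invariance, $g_s$ is also scalar-flat and solves \eqref{system}. Divide these three equations by $\epsilon_s$ and let $s\to\infty$. The term $Q_k$ is $O(\epsilon_s^2)$ on compact sets, so $K$ solves \eqref{flat}. This contradicts Proposition~\ref{liouville}.
\end{proof}

\section{Existence of coordinates at infinity}\label{coord}

The result of this section does not use any equation for $g$.

\begin{proposition}\label{chart}
Let $g$ be a $\Gamma$-invariant metric on $E\subset\R^n$, $n\ge3$, with
\begin{align*}
g-g_0=o_\infty(1),\qquad Rm=O_\infty(r^{-2-\tau}),\qquad\tau>0 .
\end{align*}
Then there is a $\Gamma$-equivariant diffeomorphism $y$ between neighborhoods of infinity in $\R^n$ such that $y_*g-g_0=O_\infty(r^{-\tau})$.
\end{proposition}

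\begin{proof}
Put $t=\log r$ and view $E$ as a cylinder $[t_0,\infty)\times S^{n-1}$. In Steps 1 and 2, $C^j$ bounds refer to the product metric. Thus a $p$-form is $O_\infty(r^a)$ exactly when it is $O(e^{(a+p)t})$ in every $C^j$.

\smallskip
\emph{Step 1: an almost parallel coframe.} Choose a $g$-orthonormal coframe along $\{t=t_0\}$, for instance by applying Gram--Schmidt to the $dx^i$. Extend it by $g$-parallel transport along the Euclidean rays, and write it as a column of $1$-forms $\theta=U\,dx$. The matrices $U$ and $U^{-1}$ are bounded, since $U^TU=(g_{ij})$. Define connection matrices by $\nabla dx=-\omega\otimes dx$ and $\nabla\theta=-A\otimes\theta$, and let $F=dA+A\wedge A$. Then $A(\partial_t)=0$, and
\begin{align*}
F=U(d\omega+\omega\wedge\omega)U^{-1},\qquad \partial_tA=F(\partial_t,\cdot),\qquad dU=U\omega-AU .
\end{align*}
By hypothesis, in every $C^j$ the form $\omega$ is bounded and its curvature $d\omega+\omega\wedge\omega$ is $O(e^{-\tau t})$. Suppose $U$ is bounded in $C^j$. The three equations show in turn that $F=O(e^{-\tau t})$ in $C^j$, that $A$ is bounded in $C^j$, and that $U$ is bounded in $C^{j+1}$. By induction these statements hold for all $j$.

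Integrating $\partial_tA$ now gives $A=A_\infty+O(e^{-\tau t})$ in every $C^j$, where $A_\infty$ is an $\mathfrak{so}(n)$-valued $1$-form on $S^{n-1}$. This connection is flat because $F\to0$. The sphere is simply connected, so $A_\infty=V^{-1}dV$ for some $V:S^{n-1}\to O(n)$. Replace $\theta$ by $V\theta$, whose connection matrix is $V(A-A_\infty)V^{-1}$. The new coframe is orthonormal and parallel along rays, and
\begin{align}\label{coframe}
\theta=O_\infty(1),\qquad\nabla\theta=O_\infty(r^{-1-\tau}).
\end{align}

For $\gamma\in\Gamma$, the coframe $\gamma^*\theta$ has the same properties. Hence $\gamma^*\theta=\rho_\gamma\theta$, where $\rho_\gamma:E\to O(n)$ is constant along rays and $\partial\rho_\gamma=O(r^{-1-\tau})$. But $\partial\rho_\gamma$ is homogeneous of degree $-1$, so $\rho_\gamma$ is constant.

\smallskip
\emph{Step 2: integration.} Since $H^1(S^{n-1};\R)=0$, Hodge decomposition on each sphere $\{t\}\times S^{n-1}$ gives a smooth map $y:E\to\R^n$ with
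\begin{align*}
\theta=dy+\phi\,dt+\beta,
\end{align*}
where $\beta$ is tangential and coexact on each sphere. By adding a function of $t$ to $y$, we arrange that $\phi$ has mean zero on every sphere and that $y$ has mean zero on $\{t=t_0\}$. These conditions determine $y$ uniquely, so $y\circ\gamma=\rho_\gamma y$.

Let $d_S$ be the exterior derivative on the sphere. By \eqref{coframe},
\begin{align*}
d\theta=d_S\beta+dt\wedge(\partial_t\beta-d_S\phi)
\end{align*}
is $O(e^{(1-\tau)t})$ in every $C^j$. On the sphere, each Sobolev norm of a coexact form, or of a function of mean zero, is bounded by a constant times the same norm of its exterior derivative. Apply this first to $\beta$ and its $t$-derivatives, and then to $\phi$ and its $t$-derivatives. It follows that $\beta$ and $\phi$ are $O(e^{(1-\tau)t})$ in every $C^j$. In other words $\theta-dy=O_\infty(r^{-\tau})$. Since $g=\sum_i\theta^i\otimes\theta^i$, we obtain
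\begin{align}\label{pullback}
g-y^*g_0=O_\infty(r^{-\tau}),\qquad y=O_\infty(r).
\end{align}

\smallskip
\emph{Step 3: $y$ is a chart.} By \eqref{pullback}, $y$ is a local diffeomorphism for large $r$. Also, every sequence $\lambda_i\to\infty$ has a subsequence along which the maps $y_i(x)=y(\lambda_ix)/\lambda_i$ converge in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$. Any limit $L$ satisfies $L^*g_0=g_0$ and $|L(x)|\le C|x|$, so $L\in O(n)$. In particular $|y(x)|/|x|\to1$, and $y$ is proper.

Suppose that $y(p_i)=y(q_i)$, where $p_i\ne q_i$ both tend to infinity. Take $\lambda_i=|p_i|$, so that $|q_i|/\lambda_i\to1$. Since $L$ is injective, $p_i/\lambda_i$ and $q_i/\lambda_i$ converge along a subsequence to the same unit vector. But $C^1$ convergence to $L$ makes $y_i$ injective on a fixed ball about that vector for large $i$, a contradiction. So $y$ is an embedding once $r_0$ is increased. For $r_1>\max_{\partial E}|y|$, its image meets the connected set $\{r>r_1\}$ in a nonempty, open and closed subset, and hence contains it.

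Any limit $L$ satisfies $L\gamma=\rho_\gamma L$, so replacing $y$ by $L^{-1}y$ makes it $\Gamma$-equivariant. Finally, $|y|/r\to1$, and the Jacobian matrix of $y$ and its inverse are $O_\infty(1)$. By the chain rule, \eqref{pullback} gives $y_*g-g_0=O_\infty(r^{-\tau})$.
\end{proof}

\section{The optimal order}\label{opt}

Propositions \ref{decay} and \ref{chart} already give every order below $m-2=n-2k$. The endpoint comes from a fact about scalar functions.

\begin{lemma}\label{green}
Let $u\in C^\infty(\R^n)$ and $f=\Delta_0^{k+1}u$. Suppose that $u=O(r^{-b})$ and $f=O(r^{-n-4-\sigma})$, with $b>m-1$ and $\sigma>0$. Then $u=O(r^{-m})$.
\end{lemma}

\begin{proof}
Let $q$ be a polynomial of degree at most $3$. Then $\Delta_0^{k+1}q=0$, so the second integrand below is supported where $r$ is comparable to $\lambda$, and
\begin{align*}
\int fq\,\chi(x/\lambda)\,dx=\int u\,\Delta_0^{k+1}\big(q\,\chi(x/\lambda)\big)\,dx=O(\lambda^{n-b+3-2k-2}).
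\end{align*}
The exponent equals $m-1-b<0$. Letting $\lambda\to\infty$ gives $\int fq\,dx=0$.

The operator $\Delta_0^{k+1}$ has the fundamental solution $G=c\,r^{4-m}$ if $m\ne4$, and $G=c\log r$ if $m=4$. Let $v$ be the convolution of $G$ and $f$. The vanishing moments allow us to subtract a Taylor polynomial from the kernel:
\begin{align*}
v(x)=\int H(x,z)f(z)\,dz,\qquad H(x,z)=G(x-z)-\sum_{|\alpha|\le3}\frac{(-z)^\alpha}{\alpha!}\,\partial^\alpha G(x).
\end{align*}
Let $r=|x|$ be large. For $|z|\le r/2$, Taylor's theorem gives $|H|\le Cr^{-m}|z|^4$. Since $|z|^4f$ is integrable, this region contributes $O(r^{-m})$. The kernel $H$ is homogeneous of degree $4-m$ in $(x,z)$, also when $m=4$. Substituting $z=r\zeta$, we bound the remaining contribution by
\begin{align*}
Cr^{-m-\sigma}\int_{|\zeta|\ge1/2}|H(x/r,\zeta)|\,|\zeta|^{-n-4-\sigma}\,d\zeta\le C'r^{-m-\sigma}.
\end{align*}
Here we used that $H(x/r,\cdot)$ is locally integrable and is $O(|\zeta|^3)$ at infinity, uniformly in $x/r$. Thus $v=O(r^{-m})$. Finally, $u-v$ is annihilated by $\Delta_0^{k+1}$ and tends to zero at infinity, so $u=v$.
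\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
As shown in the introduction, it suffices to prove Theorem \ref{general}. Fix an end, and set $b=m-\frac14$ and $\tau=b-2\ge\frac34$. By Propositions \ref{decay} and \ref{chart}, we may change coordinates so that $g-g_0=O_\infty(r^{-\tau})$. In these coordinates $Rm=O_\infty(r^{-b})$, and Lemma \ref{elliptic} gives
\begin{align*}
\Delta_0^{k+1}Rm=O(r^{-b-2k-2-\tau})=O(r^{-n-4-1/2}).
\end{align*}
Extend each component of $Rm$ smoothly to $\R^n$ and apply Lemma \ref{green}. This gives $Rm=O(r^{-m})$, and then $Rm=O_\infty(r^{-m})$ by \eqref{interior}. A second application of Proposition \ref{chart} yields coordinates of order $m-2=n-2k$.
\end{proof}

\begin{remark}
Ache and Viaclovsky note that the order $0$ condition is needed only for derivatives of order at most $2k+3$. That version reduces to the one above by the usual smoothing of the chart. Cover a neighborhood of infinity, with bounded overlap, by balls $B_a=B(p_a,|p_a|/4)$ whose concentric half-size balls still cover. Let $x_a$ be $g$-harmonic on $B_a$ and equal to $x$ on $\partial B_a$, and rescale $B_a$ to unit size. As $p_a\to\infty$, Schauder estimates give $x_a-x\to0$ in $C^{2k+3,\alpha}$, so $x_a$ is a chart in which $g-g_0\to0$ in $C^{2k+2,\alpha}$. In harmonic coordinates, \eqref{system} is a quasilinear elliptic system for $g$ of order $2k+2$. The convergence is therefore smooth in the interior, and the transition maps, being harmonic, tend smoothly to the identity. Patching the $x_a$ with a partition of unity built in these charts, and averaging over $\Gamma$, gives a chart of order $0$ in the sense of Definition \ref{ale}.
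\end{remark}

\end{document}
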